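# Real Feasibility for Circuits from First Principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bihan, Rojas, and Stella proved that detecting real or positive roots of an honestly $n$-variate polynomial is in $\mathbf{NC}^1$ for $n+1$ terms, in $\mathbf P$ for $n+2$ terms and fixed $n$, and $\mathbf{NP}$-hard for $n+n^\varepsilon$ terms. Their proof uses $\mathcal A$-discriminants, Viro's Theorem, and the Nesterenko–Matveev bound for linear forms in logarithms. We give a short proof of the full theorem that uses none of these. The one Diophantine estimate required is proved here in about a page, by the pigeonhole principle and Newton interpolation.

## 1 Introduction and Main Results

Real feasibility asks whether a polynomial equation has a real solution. When exponents are written in binary, the degree can be exponential in the input size, so even trinomials are out of reach of general methods. Bihan, Rojas, and Stella [BRS09] showed that the difficulty depends on how far the number of terms exceeds the number of variables. Our aim is a proof of their theorem that can be checked with calculus and linear algebra alone. We begin with notation.

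**Definition 1.1.** An **$n$-variate $m$-nomial** is a polynomial $f=\sum_{i=1}^m c_ix^{a_i}\in\mathbb Z[x_1,\dots,x_n]$ with nonzero $c_i$ and distinct $a_i$. It is **honest** if its **support** $\{a_1,\dots,a_m\}$ affinely spans $\mathbb R^n$. Write $\mathcal F^*_{n,m}$ for the set of honest $n$-variate $\lfloor m\rfloor$-nomials. The **size** of $f$ is the total binary length of its coefficients and exponents. Its zero set in the open positive orthant $\mathbb R^n_+$ is $Z_+(f)$. ⋄

### 1.1 Sparse Real Feasibility and Sums of Logarithms

**Definition 1.2.** $\mathbf{FEAS}_{\mathbb R}(\mathcal F)$ and $\mathbf{FEAS}_+(\mathcal F)$ are the problems of deciding whether an input $f\in\mathcal F$ has a root in $\mathbb R^n$ and in $\mathbb R^n_+$, respectively. Sets $X,Y\subseteq\mathbb R^n_+$ are **diffeotopic** if a smooth family of embeddings $X\to\mathbb R^n_+$ starts at the inclusion and ends at a map onto $Y$. We identify $\mathbb R^{n-1}_+$ with $\mathbb R^{n-1}_+\times\{1\}$. ⋄

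**Theorem 1.3** ([BRS09, Thm. 1.3]). *Let $\mathbf{FEAS}$ stand for either $\mathbf{FEAS}_+$ or $\mathbf{FEAS}_{\mathbb R}$.*

0. *$\mathbf{FEAS}(\bigcup_n\mathcal F^*_{n,n+1})\in\mathbf{NC}^1$. For $f\in\mathcal F^*_{n,n+1}$, the set $Z_+(f)$ is empty or diffeotopic to $\mathbb R^{n-1}_+$, and both cases occur.*
1. *$\mathbf{FEAS}(\mathcal F^*_{n,n+2})\in\mathbf P$ for every fixed $n$.*
2. *$\mathbf{FEAS}(\bigcup_n\mathcal F^*_{n,n+n^\varepsilon})$ is $\mathbf{NP}$-hard for every fixed $\varepsilon>0$.*

**Example 1.4.** Let $p,q,\alpha,\beta,\gamma$ be positive integers. By Theorem 2.5 below, the trinomial
$$p\alpha-(p+q)\gamma\,x^q+q\beta\,x^{p+q}$$
has a positive root iff $\alpha^p\beta^q\le\gamma^{p+q}$. Any algorithm for Assertion (1) must therefore compare integers that are too long to write down. ⋄

Such comparisons can be made by approximating logarithms, provided polynomially many bits suffice. The next theorem says that they do.

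**Theorem 1.5.** *For each $k\ge1$ put $\kappa(k):=3(k^2+k+1)$. There is a constant $L_k$ such that the following holds for all integers $L\ge L_k$. Let $\alpha_1,\dots,\alpha_k$ be positive integers and $b_1,\dots,b_k$ integers, all of absolute value at most $2^L$. Then $\Lambda:=\sum_i b_i\log\alpha_i$ satisfies*
$$\Lambda=0\qquad\text{or}\qquad|\Lambda|\ge2^{-L^{\kappa(k)}}.$$

Both theorems are proved in Section 3. We assume only textbook facts, chiefly the weighted arithmetic-geometric mean (AM-GM) inequality, Newton's interpolation formula, the Vandermonde determinant, and the $\mathbf{NP}$-hardness of $\mathbf{3CNFSAT}$.

### 1.2 Related Work

The original proof of Assertion (1) combines circuit discriminants, isotopy on discriminant chambers, Viro diagrams, and a separate analysis of degenerate circuits. It then tests equalities with gcd-free bases, and inequalities with the Nesterenko–Matveev Theorem [Nes03]. The companion result on the complexity of discriminants [BRS09, Thm. 1.7] is neither needed nor reproved here.

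The closest later work simplifies the geometry. When the support consists of the vertices of a simplex and one interior point, AM-GM gives the threshold for nonnegativity. This idea appears in Reznick [Rez89] and is developed in [PRT09], [PKC12, Thm. 3.6], and [IdW16, Thm. 3.8]. Replacing the exponents by their affine relations is Gale duality; see [MR23] for a general version. Theorem 2.5 uses both ideas. Two test vectors dispose of all other supports and sign patterns, and one inequality covers degenerate and non-degenerate circuits together.

The arithmetic has remained a black box in the treatments we know. For instance, Etessami, Stewart, and Yannakakis [ESY13], following Shub, compare products of powers by a gcd test and the Baker–Wüstholz Theorem. Theorem 1.5 is much weaker than these bounds, and **its proof is Baker's extrapolation method** [Bak66]. Expositions of Baker's theorem for general algebraic numbers include [Har10] and [Wal92]. The use of real interpolation in transcendence proofs goes back to Gelfond [GL65]. Our contribution is to see how little of the method is needed here. The values to be tested are ordinary integers, every parameter is a power of $L$, and the only zero estimate is Vandermonde's.

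Encoding clauses as products of squares is a known device (see [Gu94]), and padding with new variables is used in [BRS09]. We leave slack between the satisfiable and unsatisfiable cases. Squares of monomials then suffice as padding, and the number of terms can be prescribed exactly.

The elementary route has one cost: our algorithm uses $\mathrm{size}(f)^{O(n^2)}$ bits of precision, where [Nes03] gives the exponent $O(n)$. This does not affect Theorem 1.3. A reader who prefers to quote [Nes03], as [BRS09] does, can skip Sections 2.3 and 3.1.

## 2 Background and Ancillary Results

We state a reduction, a lemma on $(n+1)$-nomials, two classical tools, and a positivity criterion. **Their proofs are in the Appendix.**

### 2.1 A Reduction with Slack

Let $B$ be a $\mathbf{3CNFSAT}$ instance in the variables $X_1,\dots,X_r$. Replace each literal $X_i$ by $(x_i-3)^2$ and each literal $\neg X_i$ by $(x_i-1)^2$. Multiply within each clause and add over the clauses. Call the resulting polynomial $G_B$.

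**Proposition 2.1.** *If $B$ is satisfiable, then $G_B$ has a root in $\{1,3\}^r$. Otherwise $G_B\ge1$ on all of $\mathbb R^r$.*

### 2.2 Affinely Independent Exponents

**Lemma 2.2.** *If $f\in\mathcal F^*_{n,n+1}$ has coefficients of both signs, then $Z_+(f)$ is diffeotopic to $\mathbb R^{n-1}_+$. In particular, it is non-empty.*

### 2.3 Small Solutions and Small Values

**Lemma 2.3** (Siegel). *Let $A$ be a positive integer. A system of at most $U/2$ homogeneous linear equations in $U$ unknowns, with integer coefficients in $[-A,A]$, has a nonzero integer solution with entries in $[-2UA,2UA]$.*

**Lemma 2.4.** *Let $S,T,X$ be positive integers with $S\le X$, and put $N:=ST$. Let $F:\mathbb R\to\mathbb R$ be smooth, with $|F^{(t)}(s)|\le\delta$ for all integers $0\le s<S$ and $0\le t<T$. Then*
$$\max_{[0,X]}|F|\ \le\ (2X)^N\delta+\frac{X^N}{N!}\max_{[0,X]}|F^{(N)}|.$$

### 2.4 Positivity for Circuits

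An **affine relation** of $f=\sum_{i=1}^m c_ix^{a_i}$ is a vector $b\in\mathbb R^m$ with $\sum b_i=0$ and $\sum b_ia_i=0$. For $f\in\mathcal F^*_{n,n+2}$, the affine relations form a line.

**Theorem 2.5.** *Suppose the affine relations of $f$ are the multiples of one vector $b$, possibly $b=0$. Suppose $c_j<0$, and choose the sign of $b$ so that $b_j\le0$. Put*
$$\Lambda:=\sum_{i:\,b_i\ne0}b_i\log\left|\frac{c_i}{b_i}\right|.$$
*Then $f>0$ throughout $\mathbb R^n_+$ iff both of the following hold:*

*(a) $b_j<0$, and $c_i>0$ and $b_i\ge0$ for all $i\ne j$;*

*(b) either $\Lambda>0$, or $\Lambda=0$ and some $b_i$ is zero.*

## 3 The Proofs of the Main Results: Theorems 1.5 and 1.3

### 3.1 Proving Theorem 1.5

We induct on $k$. If $k=1$ and $\Lambda\neq0$, then $|\Lambda|\ge\log2>1/2$. So let $k\ge2$, write $\kappa=\kappa(k)$, and suppose that $0<|\Lambda|<2^{-L^\kappa}$. We will find a small integer relation among the $\log\alpha_i$ and use it to eliminate one logarithm.

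Reorder so that $b_k\ne0$. Throughout, $O$-constants depend only on $k$, and $L$ is large in terms of $k$. Set
$$D:=L^{3k},\qquad T:=L^3D,\qquad J:=3k^2,\qquad\text{so that}\quad L^J=D^k,\quad L^JT=L^\kappa.$$

For $\lambda\in\{0,\dots,D-1\}^k$ define
$$\omega_\lambda:=\sum_{i\le k}\lambda_i\log\alpha_i,\qquad \gamma_\lambda:=(b_k\lambda_i-b_i\lambda_k)_{i<k},\qquad \theta_\lambda:=\frac1{b_k}\sum_{i<k}\gamma_{\lambda,i}\log\alpha_i.$$
Then $\omega_\lambda-\theta_\lambda=\lambda_k\Lambda/b_k$. With $\Omega:=kDL$, we therefore have
$$|\omega_\lambda-\theta_\lambda|\le D|\Lambda|,\qquad|\omega_\lambda|,\,|\theta_\lambda|\le\Omega.\tag{1}$$

For integers $p_\lambda$ to be chosen, and multi-indices $\mu\in\mathbb Z_{\ge0}^{k-1}$, let
$$F_\mu(z):=\sum_\lambda p_\lambda\,\gamma_\lambda^{\,\mu}\,e^{\omega_\lambda z}\qquad(0^0:=1).$$
Each $e^{\omega_\lambda}$ is an integer, so $F_\mu(s)\in\mathbb Z$ for all integers $s\ge0$. Write $|\mu|=\sum\mu_i$, and for $1\le j\le J$ consider the statement
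$$(V_j):\qquad F_\mu(s)=0\quad\text{for all }|\mu|\le(J-j)T\text{ and all integers }0\le s<L^j.$$

**Step 1: Arranging $(V_1)$.** This is a linear system in the $D^k$ unknowns $p_\lambda$. The number of equations is at most
$$L(JT)^{k-1}=J^{k-1}D^k/L^2\le D^k/2.$$
For $|\mu|\le JT$ we have $|\gamma_\lambda^{\,\mu}|\le(2^{L+1}D)^{JT}=e^{O(LT)}$. For $s<L$ we have $e^{\omega_\lambda s}\le e^{\Omega L}\le e^T$. So Lemma 2.3 gives integers $p_\lambda$, not all zero, that satisfy $(V_1)$ and
$$\sum_\lambda|p_\lambda\gamma_\lambda^{\,\mu}|\le e^{O(LT)}\qquad\text{for }|\mu|\le JT.\tag{2}$$
These $p_\lambda$ are now fixed.

**Step 2: $(V_j)$ implies $(V_{j+1})$ for $j<J$.** Put $S:=L^j$, $X:=LS$, and $N:=ST$. Then
$$LT\le N\le L^{\kappa-1},\qquad X\le L^J,\qquad\Omega X=kN/L.\tag{3}$$
Fix $\mu$ with $|\mu|\le(J-j-1)T$. By (1)–(3),
$$\sum_\lambda|p_\lambda\gamma_\lambda^{\,\mu}|\,e^{\omega_\lambda z}\le e^{O(N)}\qquad\text{for }z\in[0,X].\tag{4}$$

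Let $0\le s<S$ and $0\le t<T$ be integers. The number $\theta_\lambda$ is a linear form in $\gamma_\lambda$ whose coefficients do not depend on $\lambda$. Hence $\sum_\lambda p_\lambda\gamma_\lambda^{\,\mu}\theta_\lambda^{\,t}e^{\omega_\lambda s}$ is a linear combination of the values $F_{\mu+\nu}(s)$ with $|\nu|=t$, and it vanishes by $(V_j)$. Subtracting it from $F_\mu^{(t)}(s)$ gives
$$F_\mu^{(t)}(s)=\sum_\lambda p_\lambda\gamma_\lambda^{\,\mu}\,(\omega_\lambda^{\,t}-\theta_\lambda^{\,t})\,e^{\omega_\lambda s}.$$
By (1) and (3),
$$|\omega_\lambda^{\,t}-\theta_\lambda^{\,t}|\le T\,\Omega^TD\,|\Lambda|\le e^{O(N)}2^{-LN}.$$
So (4) yields $|F_\mu^{(t)}(s)|\le e^{O(N)}2^{-LN}$. It also yields $|F_\mu^{(N)}|\le e^{O(N)}\Omega^N$ on $[0,X]$.

Now apply Lemma 2.4, using $N!\ge(N/e)^N$ and (3):
$$\max_{[0,X]}|F_\mu|\le e^{O(N)}\left[\Big(\frac{X}{2^L}\Big)^N+\Big(\frac{\Omega X}{N}\Big)^N\right]\le e^{O(N)}\left[\Big(\frac{L^J}{2^L}\Big)^N+\Big(\frac kL\Big)^N\right]<1.$$
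The integers $F_\mu(0),\dots,F_\mu(X-1)$ are therefore zero, which proves $(V_{j+1})$.

**Step 3: Eliminating a logarithm.** Statement $(V_J)$ says that
$$\sum_\lambda p_\lambda\,(e^{\omega_\lambda})^s=0\qquad\text{for }0\le s<D^k.$$
This square Vandermonde system has a nonzero solution, so $\omega_\lambda=\omega_{\lambda'}$ for some $\lambda\ne\lambda'$. Put $v:=\lambda-\lambda'$ and choose $h$ with $v_h\ne0$. Since $\sum_i v_i\log\alpha_i=0$,
$$0\ne v_h\Lambda=\sum_{i\ne h}(v_hb_i-b_hv_i)\log\alpha_i.$$
This sum has $k-1$ logarithms, and its coefficients have absolute value at most $2^{L+1}D\le2^{2L}$. The induction hypothesis, with $2L$ in place of $L$, gives
$$|\Lambda|\ge D^{-1}\,2^{-(2L)^{\kappa(k-1)}}\ge2^{-L^\kappa},$$
because $\kappa(k-1)<\kappa$ and $L$ is large. This is a contradiction. ∎

### 3.2 Proving Theorem 1.3

**Assertion (2):** One reduction serves for both problems. Fix an integer $d\ge1/\varepsilon$. Given a $\mathbf{3CNFSAT}$ instance $B$ in $r$ variables, expand $2G_B-1$ and let $q$ be its number of terms. Each clause contributes at most $27$ terms. The constant term is odd, hence nonzero. Put
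$$n:=(q+r)^d>r,\qquad K:=\lfloor n^\varepsilon\rfloor\ge q,$$
and define a polynomial in the $n$ variables $x_1,\dots,x_r,y_1,\dots,y_{n-r}$ by
$$f:=\big(2G_B(x)-1\big)+\sum_{i=1}^r x_i^2y_1^2+\sum_{i=1}^{n-r}y_i^2+\sum_{i=1}^{K-q}y_1^{2i+2}.$$
It has exactly $q+r+(n-r)+(K-q)=n+K$ terms. The exponent vectors of the monomials $1$, $y_i^2$, and $x_i^2y_1^2$ affinely span $\mathbb R^n$. Thus $f\in\mathcal F^*_{n,n+n^\varepsilon}$, and its size is polynomial in that of $B$.

If $B$ is unsatisfiable, then $f\ge1$ on $\mathbb R^n$ by Proposition 2.1. If $B$ is satisfiable, fix a root $x\in\{1,3\}^r$ of $G_B$ and let $y=(t,\dots,t)$. Then $f$ equals $-1$ at $t=0$ and tends to $+\infty$ with $t$, so $f$ has a positive root.

For rational $\varepsilon$ we can compute $K$ in polynomial time, so this is a many-one reduction. An arbitrary real $\varepsilon$ need not be computable. In that case, build $f$ for every integer $K$ from $q$ to $n^{\lceil\varepsilon\rceil}$. Then $B$ is satisfiable iff one of these polynomially many inputs lies in the family and has a root, which is a polynomial-time Turing reduction. ∎

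**Assertion (0):** If all coefficients of $f$ have the same sign, then $Z_+(f)$ is empty. Otherwise Lemma 2.2 applies. The polynomials $1\pm(x_1+\dots+x_n)$ realize both cases.

Next, $f$ has no real root iff it has a constant term, all its coefficients have the same sign, and all its exponents are even. Indeed, these conditions give $|f|\ge|f(0)|>0$. If the first fails, the origin is a root. If the second fails, there is a positive root. If only the third fails, some substitution $x_i\mapsto-x_i$ changes the sign of a coefficient and preserves the constant term, so Lemma 2.2 again supplies a root.

Both problems are thus decided by asking whether some coefficient is positive, some coefficient is negative, some exponent is odd, and some exponent vector is zero. A finite automaton reading the input can answer these questions, and regular languages lie in $\mathbf{NC}^1$. ∎

**Assertion (1):** A polynomial $f\in\mathcal F^*_{n,n+2}$ has a real root iff one of the $3^n$ polynomials
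$$f(\sigma_1x_1,\dots,\sigma_nx_n),\qquad\sigma\in\{-1,0,1\}^n,$$
has a root in $\mathbb R^n_+$. Each of these has support contained in that of $f$, so its affine relations form a space of dimension at most $1$. For fixed $n$, both problems therefore reduce to a bounded number of calls to the following algorithm.

**Algorithm 3.1.**

**Input:** $f\in\mathbb Z[x_1,\dots,x_n]$ with at most $n+2$ terms, whose affine relations form a space of dimension at most $1$.

**Output:** Whether $Z_+(f)$ is empty.

**Description:**

1. If $f=0$, return "non-empty". If all coefficients have the same sign, return "empty".
2. Compute, by Cramer's rule, an integer vector $b$ spanning the affine relations.
3. For each of $f$ and $-f$, pick a negative coefficient and test Conditions (a) and (b) of Theorem 2.5. If both conditions hold, return "empty".
4. Return "non-empty".

Since $\mathbb R^n_+$ is connected, $Z_+(f)$ is empty iff $f$ or $-f$ is positive throughout it. So the algorithm is correct by Theorem 2.5.

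For the running time, only the sign of
$$\Lambda=\sum_{b_i\ne0}b_i\log|c_i|-\sum_{b_i\ne0}b_i\log|b_i|$$
needs attention. Adding zero terms if necessary, regard $\Lambda$ as a sum of $k:=2n+4$ logarithms. The nonzero $b_i$ are, up to sign, minors of the matrix with columns $(1,a_i)$. So for fixed $n$, Theorem 1.5 applies with $L=O(\mathrm{size}(f))$.

Put $\eta:=2^{-L^{\kappa(k)}}$ and compute a rational $\Lambda'$ within $\eta/3$ of $\Lambda$. If $|\Lambda'|<\eta/2$, then $\Lambda=0$. Otherwise $\Lambda$ has the sign of $\Lambda'$.

To compute $\Lambda'$, write each argument of a logarithm as $2^\ell(1-y)$ with $0\le y\le1/2$, and note that $\log2=-\log(1-\frac12)$. Truncating the series $-\log(1-y)=\sum_{i\ge1}y^i/i$ after $P$ terms leaves an error of at most $2^{-P}$. Hence $P=O(L^{\kappa(k)})$ suffices, and the computation takes polynomial time. ∎

## Appendix: Postponed Proofs

**Proof of Proposition 2.1:** Given a satisfying assignment, encode True by $3$ and False by $1$. Every clause then has a zero factor.

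Now let $B$ be unsatisfiable and $x\in\mathbb R^r$. Declare $X_i$ true iff $x_i>2$. Some clause is false under this assignment, and each of its factors is at least $1$ at $x$. The other summands of $G_B$ are nonnegative. ∎

**Proof of Lemma 2.2:** Write $f=f_+-f_-$, where $f_+$ collects the terms with positive coefficients. The support is affinely independent, so some affine function $a\mapsto v\cdot a+v_0$ equals $1$ on the support of $f_+$ and $0$ on that of $f_-$. Clearly $v\neq0$.

In the coordinates $w=\log x$, the set $Z_+(f)$ is the zero set of
$$h(w):=\log\frac{f_+(e^w)}{f_-(e^w)}.$$
Since $h(w+tv)=h(w)+t$, this zero set is the smooth graph $\{w-h(w)v:\ w\in v^\perp\}$. Choose a smooth path of rotations $R_t$ with $R_0$ the identity and $R_1(v^\perp)=\mathbb R^{n-1}\times\{0\}$. Then
$$w-h(w)v\ \longmapsto\ R_t\big(w-(1-t)h(w)v\big),\qquad0\le t\le1,$$
is the required diffeotopy. ∎

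**Proof of Lemma 2.3:** Put $Q:=2UA$. On $\{0,\dots,Q\}^U$, each linear form of the system takes integer values in $[-Q^2/2,Q^2/2]$. There are thus at most $(Q^2+1)^{U/2}<(Q+1)^U$ vectors of values. Two points give the same vector, and their difference is a solution. ∎

**Proof of Lemma 2.4:** Let $z_1\le\dots\le z_N$ list the integers $0,\dots,S-1$, each $T$ times. Recall that the divided difference $F[z_i,\dots,z_{i+r}]$ equals $F^{(r)}(z_i)/r!$ if $z_i=z_{i+r}$, and otherwise equals
$$\frac{F[z_{i+1},\dots,z_{i+r}]-F[z_i,\dots,z_{i+r-1}]}{z_{i+r}-z_i}.$$
In the first case $r<T$, and in the second the denominator is at least $1$. By induction on $r$, we get $|F[z_i,\dots,z_{i+r}]|\le2^r\delta$.

Newton's interpolation formula states that for each $z\in[0,X]$ there is a $\xi\in[0,X]$ with
$$F(z)=\sum_{r=0}^{N-1}F[z_1,\dots,z_{r+1}]\prod_{i=1}^r(z-z_i)+\frac{F^{(N)}(\xi)}{N!}\prod_{i=1}^N(z-z_i).$$
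Now use $|z-z_i|\le X$ and $\sum_{r<N}(2X)^r\le(2X)^N$. ∎

**Proof of Theorem 2.5:** Put $g(u):=\sum_ic_ie^{u_i}$. If $u_i=w_0+a_i\cdot w$ for all $i$, then $g(u)=e^{w_0}f(e^w)$. Such vectors $u$ form the row space of the matrix with columns $(1,a_i)$, which is $b^\perp$. Hence $f>0$ on $\mathbb R^n_+$ iff $g>0$ on $b^\perp$.

*Positivity implies (a).* Suppose $g>0$ on $b^\perp$, and let $l$ be any index with $c_l<0$. No $u\in b^\perp$ has $u_l$ as its strictly largest coordinate, since then $g(tu)<0$ for large $t$. If $b_l=0$, the basis vector $\mathbf e_l$ would be such a $u$. If $b_ib_l>0$ for some $i\ne l$, then $|b_i|\mathbf e_l-|b_l|\mathbf e_i$ would be one. So $b_l$ is nonzero and is the only entry of $b$ with its sign.

Taking $l=j$ gives the conditions on $b$ in (a). If also $c_l<0$ for some $l\ne j$, then $b_l$ and $b_j$ are the only nonzero entries of $b$. This forces $a_l=a_j$, which is impossible. So (a) holds.

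*Given (a), positivity is equivalent to (b).* Let $I:=\{i:b_i>0\}$, and put $\rho_i:=b_i/|b_j|$ for $i\in I$. These weights sum to $1$. On $b^\perp$ we have $u_j=\sum_{i\in I}\rho_iu_i$, and the other coordinates are free. By AM-GM,
$$\sum_{i\in I}c_ie^{u_i}\ \ge\ \prod_{i\in I}\Big(\frac{c_ie^{u_i}}{\rho_i}\Big)^{\rho_i}=|c_j|\,e^{u_j}\,e^{\Lambda/|b_j|}.$$
Therefore
$$g(u)\ \ge\ |c_j|\,e^{u_j}\big(e^{\Lambda/|b_j|}-1\big)+\sum_{i:\,b_i=0}c_ie^{u_i},$$
with equality when $u_i=\log(\rho_i/c_i)$ for all $i\in I$.

If (b) holds, the right side is always positive. If (b) fails, choose the $u_i$ with $i\in I$ to give equality. When $\Lambda=0$, the last sum is empty and $g(u)=0$. When $\Lambda<0$, we get $g(u)<0$ by taking all $u_i$ with $b_i=0$ sufficiently negative. ∎
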